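\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\rd{\bR^d}
\def\smo{\setminus\{0\}}
\def\lan{\langle}
\def\ran{\rangle}
\def\wh{\widehat}
\def\ird{\int_{\rd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Sharp thresholds for dispersive equations with singular potentials]{Sharp phase space estimates and wellposedness thresholds for higher-order dispersive equations with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

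\begin{abstract}
We determine the size, in the Wiener amalgam space $W^{1,\infty}$, of the fundamental solution of a dispersive equation of order $m$ in $\rd$, allowing for a degenerate Hessian and a gain of derivatives. It follows that the wellposedness theorem of Mazzucchi, Nicola and Trapasso for nonlinear equations with distributional potentials, known for $m>2d$, holds for $m>d+1$. We prove that it is false for $2\le m\le d+1$. For time-independent potentials the sharp threshold is $m>d$. In that case every pseudomeasure is an admissible potential and the flow preserves the Wiener algebra.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to find how much dispersion is needed to solve the Cauchy problem
\begin{equation}\label{eq-pbm}
\begin{cases}
\frac{1}{2\pi i}\partial_t u=\mu(D)u+V(t,x)G(u)\\
u(0,x)=f(x),
\end{cases}\qquad (t,x)\in\bR_+\times\rd,
\end{equation}
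when the potential $V$ is as singular as a point mass. Throughout the paper:
\begin{itemize}
\item The symbol $\mu\colon\rd\smo\to\bR$ is smooth, positively homogeneous of degree $m>1$ and not identically zero.
\item The nonlinearity is entire real-analytic. This means that $G(z)=\sum_{a+b\ge1}c_{ab}z^a\bar z^b$, with absolute convergence for all $z\in\mathbb C$.
\end{itemize}

For the Schr\"odinger equation, point interactions are classically treated by self-adjoint extensions and quadratic forms \cite{AGHH}; see \cite{AT} for nonlinear ones. Mazzucchi, Nicola and Trapasso \cite{MNT} proposed a phase space approach that applies to general symbols.\footnote{Statements and numbering from \cite{MNT} refer to the arXiv version.} It takes place in the \emph{Wiener amalgam spaces} $W^{p,q}(\rd)$, whose elements are locally in $\cF L^p$ and have $L^q$ decay. Finite measures belong to $W^{\infty,1}$, and this space is a module over the algebra $W^{1,\infty}$, which is normed by
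\[
\|h\|_{W^{1,\infty}}=\sup_{y\in\rd}\|g(\cdot-y)h\|_{\cF L^1},\qquad g\in\cS(\rd)\smo .
\]
Let $U(t)=e^{2\pi it\mu(D)}$, and let $E(t)=U(t)\delta$ be the fundamental solution. The main theorem of \cite{MNT} states that $E(1)\in W^{1,\infty}$ if $m\ge2$ and $\det\nabla^2\mu\neq0$ on the unit sphere. A dilation argument then gives
\begin{equation}\label{eq-old}
\|E(t)\|_{W^{1,\infty}}\lesssim\max\{t^{-2d/m},t^{-d/m}\},\qquad t>0.
\end{equation}
For $\mu(\xi)=|\xi|^2$ this bound is sharp and goes back to \cite{BGOR,CN}.

Our first result weakens the hypothesis of that theorem, strengthens its conclusion, and replaces \eqref{eq-old} by a two-sided estimate. Set
\[
k=\min_{|\xi|=1}\rank\nabla^2\mu(\xi),
\]
and for $s\ge0$ consider the condition
\begin{equation}\tag{$H_s$}
mk>2(d+s),\qquad\text{or}\qquad mk=2(d+s)\ \text{ and }\ \nabla\mu\ne0\text{ on }S^{d-1}.
\end{equation}
It forces $m\ge2$. By Euler's identity $\nabla^2\mu(\xi)\xi=(m-1)\nabla\mu(\xi)$, the assumptions of \cite{MNT} amount to $(H_0)$ with $k=d$.

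\begin{theorem}\label{thm-main}
Let $s\ge0$ and assume $(H_s)$. Then $\lan D\ran^sE(t)\in W^{1,\infty}(\rd)$ for every $t>0$, and
\[
\|\lan D\ran^sE(t)\|_{W^{1,\infty}}\asymp\max\big\{t^{-\frac{d+s}{m-1}},\,t^{-\frac dm}\big\},\qquad t>0.
\]
\end{theorem}

Thus the true singularity of $\|E(t)\|_{W^{1,\infty}}$ is $t^{-d/(m-1)}$, which is milder than that in \eqref{eq-old} whenever $m>2$. The exponent reflects the mechanism behind local smoothing \cite{CS}: a wave packet of frequency $\xi$ travels at speed $|\xi|^{m-1}$, so only frequencies $|\xi|\lesssim t^{-1/(m-1)}$ are still near the origin at time $t$. The inequality $mk\ge2(d+s)$ cannot be relaxed for any value of $k\ge 1$ (Proposition \ref{prop-rank}). If $m\ge2d$, then $(H_0)$ holds as soon as $\nabla\mu\ne0$ on the sphere, with no assumption on the Hessian.

When $k=d$ the theorem gains $d(m-2)/2$ derivatives. For the weaker $L^\infty$ norm such a gain is classical \cite{KPV,Miyachi}, and so is the role of the rank of the Hessian in pointwise decay \cite{Littman}. The related question of the boundedness of $U(t)$ on modulation and amalgam spaces, with loss of derivatives, is studied in \cite{BGOR,GZ,MNRTT}.

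We now return to \eqref{eq-pbm}. Local wellposedness for $V\in L^\infty_tW^{\infty,1}$ and $f\in\cF L^1$ is proved in \cite[Theorem 1.2]{MNT} for $m>2d$, and the authors ask whether this restriction can be weakened. For the linear equation and $V\in L^\infty_tW^{p,1}$ they obtain the range $m>2d/p'$ \cite[Theorem 1.3]{MNT}. We know of no later improvement. Since $m-1\ge m/2$, the next result covers both ranges.

\begin{theorem}\label{thm-pde}
Assume $(H_0)$, and let $1\le p\le\infty$ and $m>1+d/p'$.
\begin{enumerate}[label=(\roman*)]
\item Let $V\in L^\infty([0,1];W^{p,1}(\rd))$ and $M>0$. There is $T\in(0,1]$ such that, whenever $\|f\|_{\cF L^1}\le M$, problem \eqref{eq-pbm} has exactly one solution $u\in C^0([0,T];W^{1,\infty}(\rd))$. The map $f\mapsto u$ is Lipschitz on this ball.
\item Let $G(u)=u$, $V\in L^\infty([0,+\infty);W^{p,1}(\rd))$ and $f\in\cF L^q(\rd)$, where $1\le q\le p'$ and $q<\infty$. Then \eqref{eq-pbm} has exactly one solution $u\in C^0([0,+\infty);W^{q,\infty}(\rd))$.
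\end{enumerate}
\end{theorem}

For $p=\infty$ the condition reads $m>d+1$. For data in $\cF L^1$ the range is optimal for every $p$, every symbol and every nonlinearity $G\not\equiv0$, including $G(u)=u$. What fails outside it is existence itself.

\begin{theorem}\label{thm-ill}
Let $1\le p\le\infty$ and $2\le m\le1+d/p'$. Let $f\in\cS(\rd)$ satisfy $G\circ f\not\equiv0$. Then there is a compactly supported, complex-valued potential $V\in C^0([0,1];W^{p,1}(\rd))$, of arbitrarily small norm, such that for no $T\in(0,1]$ does \eqref{eq-pbm} have a solution on $[0,T]$ that is bounded in $W^{1,\infty}(\rd)$.
\end{theorem}

The potential in Theorem \ref{thm-ill} oscillates in time, in resonance with the free waves. One may therefore hope to go below $d+1$ for static potentials, although $\|E(t)\|_{W^{1,\infty}}$ is then no longer integrable at $t=0$. The relevant condition turns out to be
\begin{equation}\label{eq-K}
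\ird\frac{d\xi}{1+|\mu(\xi)|}<\infty .
\end{equation}
It involves no curvature. If $\nabla\mu\ne0$ on $S^{d-1}$, and in particular for all the symbols of \cite{MNT}, it is equivalent to $m>d$ (Proposition \ref{prop-K}). Let $X_T$ be the space of restrictions to $[0,T]\times\rd$ of functions in $\cF L^1(\bR^{1+d})$, with the quotient norm. Then
\[
X_T\hookrightarrow C^0([0,T];\cF L^1(\rd))\hookrightarrow C^0([0,T];W^{1,\infty}(\rd)).
\]

\begin{theorem}\label{thm-static}
Let $V\in\cF L^\infty(\rd)$ be independent of time.
\begin{enumerate}[label=(\roman*)]
\item Assume \eqref{eq-K} and let $M>0$. There is $T>0$ such that, whenever $\|f\|_{\cF L^1}\le M$, problem \eqref{eq-pbm} has exactly one solution $u\in X_T$. The map $f\mapsto u$ is Lipschitz on this ball. If $G(u)=u$, then $T$ is arbitrary.
\item Let $V=\delta$, $f\in\cF L^1(\rd)$ with $G(f(0))\ne0$, and $T>0$. If \eqref{eq-K} fails, there is no solution in $C^0([0,T];\cF L^1(\rd))$. If $m\le d$, there is none even in $C^0([0,T];W^{1,\infty}(\rd))$.
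\end{enumerate}
\end{theorem}

The space $\cF L^\infty$ of pseudomeasures is strictly larger than $W^{\infty,1}$, and here the solution stays in the space of the data. Hence part (i) strengthens the static case of \cite[Theorem 1.2]{MNT} even for $m>2d$.

The inequality $m>d$ is familiar from the linear $L^2$ theory, where it is the condition for $\delta$ to be form bounded with respect to $|D|^m$. Wellposedness in $\cF L^1$ for higher-order equations with a coefficient $V\in\cF L^1$ can be found in \cite{LY}. For the one-dimensional Schr\"odinger equation with static rough potentials, sharp results in Sobolev spaces were obtained in \cite{MWZ}, which covers pseudomeasures on the torus, and in \cite{BLW}. Our proof of Theorem \ref{thm-static} is an $L^1$ variant of Bourgain's Fourier restriction norm method \cite{Bourgain}; see \cite{Grunrock} for Fourier--Lebesgue versions of that method.

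Some concrete symbols and potentials are discussed in Example \ref{ex}.

\section{Preliminaries}
\subsection{Notation}
We use $\wh f(\xi)=\cF f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$, $\|f\|_{\cF L^p}=\|\wh f\|_{L^p}$ and $\lan\xi\ran=(1+|\xi|^2)^{1/2}$. The pairing $\lan\cdot,\cdot\ran$ is conjugate-linear in its second argument, and $p'$ is the exponent conjugate to $p$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. Vector-valued $L^p$ spaces are Bochner spaces.

The Duhamel operator is the weak integral
\[
AS(t)=2\pi i\int_0^tU(t-t')S(t')\,dt'.
\]
By a solution of \eqref{eq-pbm} we mean a map $u$ such that
\begin{equation}\label{eq-duh}
u(t)=U(t)f+A[VG(u)](t)\qquad\text{in }\cS'(\rd)
\end{equation}
for every $t$ in the interval under consideration. We apply $U(t)$ only to elements of the spaces $\cF L^r$, on which it is an isometry.

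\subsection{Tools from Gabor analysis}
Fix a real window $g\in\cS(\rd)\smo$. The Gabor transform of $h\in\cS'(\rd)$ is $V_gh(x,\xi)=\cF(h\,g(\cdot-x))(\xi)$. The modulation and amalgam norms are
\[
\|h\|_{M^{p,q}}=\|V_gh(x,\xi)\|_{L^q_\xi(L^p_x)},\qquad
\|h\|_{W^{p,q}}=\|V_gh(x,\xi)\|_{L^q_x(L^p_\xi)} .
\]
Different windows give equivalent norms. We need the following standard facts; see \cite{CR,Gro} and \cite[Proposition 2.1]{MNT}.

\begin{proposition}\label{prop-was}
Let $1\le p,q,r\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\|h\|_{W^{p,q}}\asymp\|\wh h\|_{M^{p,q}}$.
\item $W^{p,1}\hookrightarrow\cF L^p\hookrightarrow W^{p,\infty}$, and $W^{1,\infty}$ embeds in the space of bounded continuous functions.
\item If $1/p+1/q=1+1/r$, then multiplication is bounded $W^{p,1}\times W^{q,\infty}\to W^{r,1}$ and $M^{p',\infty}\times M^{r,1}\to M^{q,\infty}$.
\item Multiplication is bounded $W^{1,\infty}\times W^{1,\infty}\to W^{1,\infty}$.
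\end{enumerate}
\end{proposition}

Let $X$ be a Banach space of functions on which conjugation is an isometry and $\|uv\|_X\le C\|u\|_X\|v\|_X$. Estimating the series of $G$ term by term gives
\begin{equation}\label{eq-G}
\|G(u)-G(v)\|_X\le L(M)\|u-v\|_X\qquad\text{if }\|u\|_X,\|v\|_X\le M,
\end{equation}
where $L(M)$ depends only on $G$, $C$ and $M$.

\subsection{Oscillatory integrals}
The next estimates are of a classical kind; cf.\ \cite{Littman} and \cite[Chapter VIII]{Stein}. We include the proof because their uniformity matters here.

\begin{proposition}\label{prop-osc}
Let $K$ be a compact subset of an open set $\Omega\subset\rd$, and let $c>0$. Let $\phi$ (real-valued) and $a$ (supported in $K$) range over bounded subsets of $C^\infty(\Omega)$. For $\lambda\ge0$ and $w\in\rd$ set
\[
I=\int e^{2\pi i(\lambda\phi(z)-w\cdot z)}a(z)\,dz .
\]
The following bounds are uniform in $\phi,a,\lambda,w$.
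\begin{enumerate}[label=(\roman*)]
\item If $|\lambda\nabla\phi-w|\ge c(\lambda+|w|)$ on $K$, then $|I|\lesssim_N(1+\lambda+|w|)^{-N}$ for every $N$.
\item If, at every point of $K$, the matrix $\nabla^2\phi$ has at least $\ell\ge1$ eigenvalues of modulus $\ge c$, then
\[
|I|\lesssim(1+\lambda)^{-\ell/2},\qquad
\int_K\big(1+|\lambda\nabla\phi(z)-w|\big)^{-\ell-1}dz\lesssim(1+\lambda)^{-\ell}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the phase divided by $\lambda+|w|$ is bounded in $C^\infty$ and its gradient has length at least $c$ on $K$. Repeated integration by parts gives the claim.

For (ii), cover $K$ by finitely many balls of small radius with centres in $K$, and split $a$ by a partition of unity. On one such ball choose orthonormal coordinates $z=(z',z'')\in\bR^\ell\times\bR^{d-\ell}$ in which the Hessian at the centre is diagonal and its first $\ell$ entries have modulus $\ge c$. If the radius is small enough, independently of $\phi$, then
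\begin{equation}\label{eq-bilip}
|\nabla_{z'}\phi(z'+h,z'')-\nabla_{z'}\phi(z',z'')|\ge c|h|/2
\end{equation}
whenever both points lie in the ball. The second bound follows from the change of variables $z'\mapsto\nabla_{z'}\phi(z',z'')$, with $z''$ fixed.

For the first bound, fix $z''$, drop it from the notation, and let $J$ be the integral in $z'$. Then
\[
|J|^2\le\int_{|h|\lesssim1}\Big|\int e^{2\pi i\lambda(\phi(z'+h)-\phi(z'))}a(z'+h)\overline{a(z')}\,dz'\Big|\,dh .
\]
On the support of the amplitude, $|h|^{-1}(\phi(\cdot+h)-\phi)$ has bounded derivatives of all orders, and its gradient is bounded below by \eqref{eq-bilip}. So the inner integral is $O((1+\lambda|h|)^{-\ell-1})$, and $|J|^2\lesssim(1+\lambda)^{-\ell}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}
In this section the window $g$ is nonnegative and supported in the closed unit ball. We study the weighted Fresnel function
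\[
F_t(\xi)=\lan\xi\ran^se^{2\pi it\mu(\xi)}.
\]
By Proposition \ref{prop-was},
\begin{equation}\label{eq-norm}
\|\lan D\ran^sE(t)\|_{W^{1,\infty}}\asymp\sup_{y\in\rd}\ird|V_gF_t(\xi,y)|\,d\xi .
\end{equation}
The integral is lower semicontinuous in $y$, so its supremum and essential supremum agree.

As in \cite[Proposition 3.2]{MNT}, we first localize $V_gF_t$ near the graph $y=t\nabla\mu(\xi)$. In addition, we keep track of $t$ and use the oscillation near the graph.

\begin{proposition}\label{prop-point}
Let $k\ge1$, $t>0$, $|\xi|\ge2$ and $\lambda=t|\xi|^{m-2}$. For every $N\ge0$ and $y\in\rd$,
\[
|V_gF_t(\xi,y)|\lesssim_N|\xi|^s(1+\lambda)^{-k/2}\Big(1+\frac{|y-t\nabla\mu(\xi)|}{1+\lambda}\Big)^{-N}.
\]
\end{proposition}

\begin{proof}
For $|z|<3/2$ set
\[
\phi_\xi(z)=|\xi|^{2-m}\big(\mu(\xi+z)-\mu(\xi)-\nabla\mu(\xi)\cdot z\big),\qquad
a_\xi(z)=|\xi|^{-s}\lan\xi+z\ran^sg(z).
\]
With $w=y-t\nabla\mu(\xi)$ we have
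\[
|V_gF_t(\xi,y)|=|\xi|^s\Big|\int e^{2\pi i(\lambda\phi_\xi(z)-w\cdot z)}a_\xi(z)\,dz\Big| .
\]
Now $\nabla^2\phi_\xi(z)=\nabla^2\mu((\xi+z)/|\xi|)$, and $(\xi+z)/|\xi|$ stays in a compact subset of $\rd\smo$. Hence $\nabla^2\phi_\xi$ has $k$ eigenvalues bounded away from zero. Moreover $\phi_\xi$ and $a_\xi$ are bounded in $C^\infty$, uniformly in $\xi$.

Let $C=1+2\sup_{|\xi|\ge2,\,|z|\le1}|\nabla\phi_\xi(z)|$. If $|w|\le C(1+\lambda)$, the claim follows from Proposition \ref{prop-osc}(ii). Otherwise $|\lambda\nabla\phi_\xi-w|\ge|w|/2\ge(\lambda+|w|)/4$ on the unit ball, and it follows from Proposition \ref{prop-osc}(i) with exponent $N+k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Set $n=d+s$. We use the following elementary bounds, valid for $a,b,\nu>0$:
\begin{equation}\label{eq-dyadic}
\sup_{R>0}\frac{R^\nu}{(1+tR^a)^{b}}\le t^{-\nu/a}\ \text{ if }ab\ge\nu,\qquad
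\sum_{R\in2^\bZ}\frac{R^\nu}{(1+tR^a)^{b}}\lesssim t^{-\nu/a}\ \text{ if }ab>\nu .
\end{equation}
Note also that $m\geq 2$, so $k(m-1)\ge km/2\ge n\ge d$.

\smallskip
\emph{Dyadic pieces.} Fix $t>0$ and $y\in\rd$. For dyadic $R\ge2$ set
\[
I_R=\int_{R\le|\xi|\le2R}|V_gF_t(\xi,y)|\,d\xi,\qquad\lambda_R=tR^{m-2},\qquad\sigma_R=\frac{tR^{m-1}}{1+\lambda_R}.
\]
Proposition \ref{prop-point} and the substitution $\xi=Rz$ give
\begin{equation}\label{eq-IR}
I_R\lesssim R^n(1+\lambda_R)^{-k/2}\int_{1\le|z|\le2}\Big(1+\Big|\sigma_R\nabla\mu(z)-\frac{y}{1+\lambda_R}\Big|\Big)^{-k-1}dz .
\end{equation}
The last integral is $O((1+\sigma_R)^{-k})$ by Proposition \ref{prop-osc}(ii). We have $\sigma_R\asymp tR^{m-1}$ if $\lambda_R\le1$, and $\sigma_R\asymp R$ if $\lambda_R>1$. Therefore
\begin{equation}\label{eq-high}
I_R\lesssim\begin{cases}R^n(1+tR^{m-1})^{-k}&(\lambda_R\le1),\\ R^n(1+tR^m)^{-k/2}&(\lambda_R>1).\end{cases}
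\end{equation}

To treat $|\xi|\le2$, take a smooth $\psi$ supported in $\{1/2\le|z|\le2\}$ with $\sum_{R\in2^\bZ}\psi(\cdot/R)=1$ on $\rd\smo$. Then $V_gF_t(\xi,y)=\sum_{R\le4}J_R(\xi)$, where
\[
J_R(\xi)=R^d\int e^{2\pi i(tR^m\mu(z)-Ry\cdot z)}\psi(z)\lan Rz\ran^sg(Rz-\xi)\,dz .
\]
The amplitudes are bounded in $C^\infty$, so Proposition \ref{prop-osc}(ii) yields
\begin{equation}\label{eq-low}
|J_R(\xi)|\lesssim R^d(1+tR^m)^{-k/2}.
\end{equation}

\smallskip
\emph{The upper bound.} We claim that
\begin{equation}\label{eq-total}
\ird|V_gF_t(\xi,y)|\,d\xi\lesssim t^{-n/(m-1)}+t^{-n/m}+t^{-d/m}.
\end{equation}
This suffices, because the middle exponent lies between the other two. If $mk>2n$, the claim follows by summing \eqref{eq-high} and \eqref{eq-low} by means of \eqref{eq-dyadic}.

Let $mk=2n$. By $(H_s)$ there is $C$ such that $2/C\le|\nabla\mu(z)|\le C/2$ for $1/2\le|z|\le2$. Call $R$ \emph{resonant} if $C^{-1}tR^{m-1}\le|y|\le CtR^{m-1}$. The number of resonant dyadic $R$ is bounded independently of $t$ and $y$. Their contribution satisfies \eqref{eq-total} by \eqref{eq-high}, \eqref{eq-low} and the first bound in \eqref{eq-dyadic}. For the other $R$ we have
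\[
|tR^{m-1}\nabla\mu(z)-y|\gtrsim tR^{m-1}+|y|,\qquad 1/2\le|z|\le2 .
\]
Proposition \ref{prop-osc}(i) then improves \eqref{eq-low} to $|J_R|\lesssim R^d(1+tR^m)^{-k}$, and these bounds sum to $O(t^{-d/m})$. Moreover the integral in \eqref{eq-IR} is now $O((1+\sigma_R)^{-k-1})$, whence
\[
I_R\lesssim\begin{cases}R^n(1+tR^{m-1})^{-k-1}&(\lambda_R\le1),\\ R^{n-1}(tR^m)^{-k/2}=R^{-1}t^{-n/m}&(\lambda_R>1).\end{cases}
\]
Summing over $R\ge2$ completes the proof of \eqref{eq-total}.

\smallskip
\emph{The lower bound.} By homogeneity $E(t,x)=t^{-d/m}E(1,t^{-1/m}x)$, and $E(1)\ne0$. Since $\lan D\ran^{-s}$ is bounded on $L^\infty$,
\[
\|\lan D\ran^sE(t)\|_{W^{1,\infty}}\gtrsim\|E(t)\|_{L^\infty}\gtrsim t^{-d/m},\qquad t>0.
\]
It remains to consider small $t$. For $|z|\le1$ we have $|\mu(\xi+z)-\mu(\xi)|\lesssim\lan\xi\ran^{m-1}$. Hence there are $c,t_0>0$ such that $t|\mu(\xi+z)-\mu(\xi)|\le1/6$ whenever $t\le t_0$, $|\xi|\le ct^{-1/(m-1)}$ and $|z|\le1$. For such $t$ and $\xi$,
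\[
|V_gF_t(\xi,0)|\ge\int\cos\big(2\pi t(\mu(\xi+z)-\mu(\xi))\big)\lan\xi+z\ran^sg(z)\,dz\gtrsim\lan\xi\ran^s .
\]
Integrating in $\xi$ and using \eqref{eq-norm}, we obtain the lower bound $t^{-n/(m-1)}$.
\end{proof}

We next show that the numerical condition in $(H_s)$ is optimal, even among elliptic symbols.

\begin{proposition}\label{prop-rank}
Let $m>1$, $s\ge0$ and $1\le k\le d$, with $mk<2(d+s)$. There is a positive symbol $\mu$ of degree $m$, whose Hessian has minimal rank $k$, such that $\lan D\ran^sE(1)\notin L^\infty(\rd)$. In particular $\lan D\ran^sE(1)\notin W^{1,\infty}(\rd)$.
\end{proposition}

\begin{proof}
Write $\xi=(\xi',\xi'')\in\bR^k\times\bR^{d-k}$. We construct $\mu$ so that $\mu(\xi)=|\xi'|^m$ near $e_1$. If $k=d$, take $\mu=|\xi|^m$. If $k<d$, choose a smooth $\theta\ge0$ on $S^{d-1}$ that is positive exactly where $\omega_1<-1/2$, and set
\[
Q(\xi)=|\xi'|^2+\int_{S^{d-1}}(\xi\cdot\omega)_+^2\,\theta(\omega)\,d\omega .
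\]
The integral is convex and homogeneous of degree $2$. It is smooth on $\rd\smo$, since rotations of $\xi$ can be transferred to $\theta$. It vanishes for $|\xi-e_1|<1/2$, and it is positive if $\xi_1=0$ and $\xi\ne0$. Thus $Q>0$ and $\rank\nabla^2Q\ge k$ on $\rd\smo$. The function $P=\sqrt Q$ is the gauge of the convex set $\{Q\le1\}$, so it is convex. Both terms in
\[
\nabla^2(P^m)=mP^{m-1}\nabla^2P+m(m-1)P^{m-2}\,\nabla P\otimes\nabla P
\]
are then positive semidefinite, and the kernel of their sum does not depend on $m>1$. So $\mu=P^m$ has the required rank and equals $|\xi'|^m$ near $e_1$.

Let $\psi\ge0$ be a tensor product bump function supported near $e_1$, with $\psi(e_1)>0$. The multipliers $R^s\lan D\ran^{-s}\psi(D/R)$, $R\ge1$, are uniformly bounded on $L^\infty$. Apply them to $\lan D\ran^sE(1)$ and evaluate at $x=-mR^{m-1}e_1$. The result is
\[
R^{d+s}\int e^{2\pi iR^m(|z'|^m-mz_1)}\psi(z)\,dz .
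\]
By stationary phase in $z'$, its modulus is comparable to $R^{d+s-mk/2}$ for large $R$, and this is unbounded.
\end{proof}

\begin{remark}
The case $k=d$, $s=0$ shows that $e^{2\pi i|\xi|^m}\notin M^{1,\infty}(\rd)$ for $1<m<2$. This was expected in \cite[Remark 3.5]{MNT}, and it can also be read off the kernel asymptotics in \cite{Miyachi}. On the other hand, $(H_s)$ is not necessary for each individual symbol. For $\mu=\xi_1^4+\dots+\xi_d^4$ we have $k=1$, yet $E(1)\in W^{1,\infty}$ in every dimension, being a tensor product.
\end{remark}

\subsection{Dispersive estimates for the propagator}

\begin{corollary}\label{cor-disp}
Assume $(H_0)$ and let $1\le q\le r\le\infty$. Then
\[
\|U(t)h\|_{W^{q,\infty}}\lesssim\max\big\{t^{-\frac d{m-1}},t^{-\frac dm}\big\}^{\frac1q-\frac1r}\|h\|_{W^{r,1}},\qquad t>0.
\]
\end{corollary}

\begin{proof}
Take $s=0$ and define $p$ by $1/p'=1/q-1/r$. Since $|V_gF_t|\le\|g\|_{L^1}$, we have $\|F_t\|_{M^{p',\infty}}\lesssim\|F_t\|_{M^{1,\infty}}^{1/p'}$. Proposition \ref{prop-was} gives $\|F_t\wh h\|_{M^{q,\infty}}\lesssim\|F_t\|_{M^{p',\infty}}\|h\|_{W^{r,1}}$, and Theorem \ref{thm-main} concludes the proof.
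\end{proof}

For $q=1$ and $r=\infty$ the estimate is sharp at all times, as the choice $h=\delta$ shows.

\section{Proof of Theorem \ref{thm-pde}}
We follow the iteration scheme of \cite{MNT}, with Corollary \ref{cor-disp} in place of \eqref{eq-old}.

\begin{proof}[Proof of Theorem \ref{thm-pde}]
In part (i) put $q=1$. Define $r\in[q,\infty]$ by $1/q-1/r=1/p'$, and set
\[
\beta=\frac{d}{p'(m-1)}<1,\qquad Y_T=C^0([0,T];W^{q,\infty}(\rd)).
\]
Since $q<\infty$, the map $t\mapsto U(t)f$ is continuous in $\cF L^q$. Hence it belongs to $Y_T$, with norm at most $C_0\|f\|_{\cF L^q}$.

Let $v\in Y_T$. By Proposition \ref{prop-was}, $S=Vv\in L^\infty([0,T];W^{r,1})$. By Corollary \ref{cor-disp} and Minkowski's inequality,
\begin{equation}\label{eq-volt}
\|A(Vv)(t)\|_{W^{q,\infty}}\lesssim\|V\|_{L^\infty W^{p,1}}\int_0^t(1+\tau^{-\beta})\|v(t-\tau)\|_{W^{q,\infty}}\,d\tau .
\end{equation}
If we extend $S$ by zero, then in the same way
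\[
\|AS(t_1)-AS(t_2)\|_{W^{q,\infty}}\lesssim\int_0^T(1+\tau^{-\beta})\|S(t_1-\tau)-S(t_2-\tau)\|_{W^{r,1}}\,d\tau .
\]
This tends to zero with $t_1-t_2$, by H\"older's inequality and the continuity of translations in $L^\gamma(\bR;W^{r,1})$ for $1/(1-\beta)<\gamma<\infty$. Thus $A(Vv)\in Y_T$.

(i) Let $T\le1$. By \eqref{eq-G} and \eqref{eq-volt}, the map $u\mapsto A[VG(u)]$ is Lipschitz on the ball of radius $2C_0M$ in $Y_T$, with constant $O(T^{1-\beta}L(2C_0M)\|V\|_{L^\infty W^{p,1}})$. It vanishes at $u=0$. Choose $T$ so that the constant is at most $1/2$. The right-hand side of \eqref{eq-duh} is then a contraction of this ball, and its fixed point depends on $f$ with Lipschitz constant at most $2C_0$.

For uniqueness in all of $Y_T$, use the equivalent norm $\sup_te^{-\Lambda t}\|v(t)\|_{W^{q,\infty}}$. By \eqref{eq-volt}, the corresponding operator norm of $v\mapsto A(Vv)$ is at most a constant times
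\[
\int_0^\infty(1+\tau^{-\beta})e^{-\Lambda\tau}\,d\tau,
\]
which tends to zero as $\Lambda\to+\infty$. Applying \eqref{eq-G} at each time, we see that two solutions with the same datum coincide.

(ii) For large $\Lambda$, the linear map $v\mapsto A(Vv)$ is a contraction of $Y_T$ in the weighted norm, for every $T>0$. This gives a unique solution on every bounded interval.
\end{proof}

\section{Proof of Theorem \ref{thm-ill}}
We first build a source $S$ that feeds many free waves at once, each during the short time it spends near the origin. The function $u=U(t)f+AS$ will be unbounded in $W^{1,\infty}$ near $t=0$, and the potential will be $V=S/G(u)$.

After a translation we may assume that $G(z_0)\ne0$, where $z_0=f(0)$. To control the division we use the Besov space $B=B^{d/2}_{2,1}(\rd)$. By the Cauchy--Schwarz inequality, $H^d\hookrightarrow B\hookrightarrow\cF L^1$. Moreover, by \cite[Corollary 2.86]{BCD} there is $C_B\ge1$ such that
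\begin{equation}\label{eq-tame}
\|vw\|_B\le C_B\big(\|v\|_{L^\infty}\|w\|_B+\|v\|_B\|w\|_{L^\infty}\big).
\end{equation}
This yields a Moser-type estimate in the usual way.

\begin{proposition}\label{prop-inv}
There is $\kappa>0$ such that $G(z_0+z)\ne0$ for $|z|\le\kappa$, and the map
\[
\Theta(v)=\frac1{G(z_0+v)}-\frac1{G(z_0)}
\]
is continuous from $\{v\in B:\|v\|_{L^\infty}\le\kappa\}$ to $B$, with $\|\Theta(v)\|_B\lesssim\|v\|_B$.
\end{proposition}

\begin{proof}
For some $r_0>0$, the function $1/G(z_0+z)$ is given on $|z|\le r_0$ by an absolutely convergent power series in $z,\bar z$. By \eqref{eq-tame} and induction,
\[
\|v^a\bar v^b\|_B\le(2C_B\|v\|_{L^\infty})^{a+b-1}\|v\|_B,\qquad a+b\ge1.
\]
Take $\kappa=r_0/(2C_B)$. The series of $\Theta(v)$ then converges in $B$, uniformly for $v$ in bounded subsets of the domain, and it satisfies the stated bound.
\end{proof}

Since $U(t)f(x)$ is continuous in $(t,x)$, we can choose $t_*\in(0,1]$ and $\chi_1\in C_c^\infty(\rd)$, equal to $1$ near the origin, such that
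\begin{equation}\label{eq-free}
\|\chi_1(U(t)f-z_0)\|_{L^\infty}\le\kappa/2,\qquad0\le t\le t_* .
\end{equation}
Choose also $\rho>0$ and $\chi\in C_c^\infty(\rd)$ such that $\chi=1$ for $|x|\le\rho$ and $\chi_1=1$ on $\supp\chi$.

Let $\psi\ge0$ be smooth, with integral $1$ and compact support in the nonempty open set $\{z:1<|z|<2,\ \nabla\mu(z)\ne0\}$. For $R\ge1$ consider the free wave
\[
K_R(\tau,x)=\int e^{2\pi i(\tau R^m\mu(z)+Rx\cdot z)}\psi(z)\,dz .
\]
Its spatial Fourier transform is $R^{-d}\psi(\xi/R)e^{2\pi i\tau\mu(\xi)}$, so $\|K_R(\tau)\|_{\cF L^1}=1$. Set
\[
\tau_R=cR^{1-m},\qquad c=\frac{\rho}{6\max_{\supp\psi}|\nabla\mu|}.
\]

\begin{proposition}\label{prop-waves}
There is $C_1\ge4$ such that, uniformly in $R\ge1$ and $\tau\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\|K_R(\tau)\|_B\lesssim1$ and $\|K_R(\tau)\|_{\cF L^p}\lesssim R^{-d/p'}$;
\item $\|K_R(\tau)\|_{L^\infty}\lesssim R^{-1/2}$ if $\tau\ge\tau_R$;
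\item $\|(1-\chi)K_R(\tau)\|_{H^d}\lesssim R^{-1}$ if $\tau\le3\tau_R$;
\item $\|\chi_1K_R(\tau)\|_{H^d}\lesssim R^{-1}$ if $\tau\ge C_1\tau_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is read off the Fourier transform. By Euler's identity, $\nabla^2\mu\ne0$ on $\supp\psi$. So (b) follows from Proposition \ref{prop-osc}(ii) with $\ell=1$ and $\lambda=\tau R^m\ge cR$.

For the other two parts we apply Proposition \ref{prop-osc}(i) with $\lambda=\tau R^m$ and $w=-Rx$. If $\tau\le3\tau_R$ and $|x|\ge\rho$, then $|\lambda\nabla\mu|\le|w|/2$ on $\supp\psi$ and $\lambda\lesssim|w|$. Hence $|\partial_x^\alpha K_R|\lesssim_{\alpha,N}R^{|\alpha|}(R|x|)^{-N}$, which gives (c). If $\tau\ge C_1\tau_R$ with $C_1$ large and $x\in\supp\chi_1$, then $|w|\le|\lambda\nabla\mu|/2$ on $\supp\psi$ and $\lambda\gtrsim R$. Hence $|\partial_x^\alpha K_R|\lesssim_{\alpha,N}R^{|\alpha|-N}$, which gives (d).
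\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ill}]
The letters (a)--(d) refer to Proposition \ref{prop-waves}.

\smallskip
\emph{The source.} For $j\ge1$ let $t_j=4^{-j}$ and $\Delta_j=[t_j/2,t_j]$. Choose pairwise disjoint sets $\cR_j$, each consisting of $j^3$ powers of $4$, such that $R\ge4^j$ and $C_1\tau_R\le t_j$ for all $R\in\cR_j$. For $R\in\cR_j$ set
\[
a_R=j^{-2},\qquad s_R=t_j-3\tau_R,\qquad\Gamma_R=[t_j-2\tau_R,\,t_j-\tau_R]\subset\Delta_j .
\]
Since $m\ge2$, we have $\tau_{4R}\le\tau_R/4$, so the intervals $\Gamma_R$ are pairwise disjoint. Let $\theta_R$ be smooth, equal to $0$ to the left of $\Gamma_R$ and to $1$ to its right, with $0\le\theta_R'\lesssim\tau_R^{-1}$.

Below, $\sum_R$ runs over $\bigcup_{j\ge j_0}\cR_j$. The integer $j_0$ will be large, and implicit constants do not depend on it. Define
\[
S(t)=\frac1{2\pi i}\sum_Ra_R\,\theta_R'(t)\,\chi K_R(t-s_R).
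\]
For $t\in\Gamma_R$ we have $\tau_R\le t-s_R\le2\tau_R$. By (b),
\begin{equation}\label{eq-S1}
\int_0^1\|S(t)\|_{L^\infty}\,dt\lesssim\sum_RR^{-1/2}\lesssim2^{-j_0}.
\end{equation}
At each time at most one term of $S$ is nonzero. The assumption $m\le1+d/p'$ gives $\tau_R^{-1}R^{-d/p'}\lesssim1$, so by (a)
\begin{equation}\label{eq-S2}
\|S(t)\|_{\cF L^p}\lesssim j^{-2},\qquad t\in\Delta_j .
\end{equation}

\smallskip
\emph{The solution.} By \eqref{eq-S1} and the compactness of $\supp\chi$, the series of $S$ converges in $L^1([0,1];L^2)$. Let $u(t)=U(t)f+AS(t)$. Writing $\chi=1-(1-\chi)$ and using $U(t-t')K_R(t'-s_R)=K_R(t-s_R)$, we obtain
\begin{equation}\label{eq-AS}
AS(t)=\sum_Ra_R\,\theta_R(t)K_R(t-s_R)+e(t).
\end{equation}
By (c), the error $e$ is continuous in $H^d$ and $\|e(t)\|_{H^d}\lesssim\sum_RR^{-1}$. Since $t-s_R\ge\tau_R$ wherever $\theta_R(t)\ne0$, (b) gives $\|AS(t)\|_{L^\infty}\lesssim2^{-j_0}$. Hence $u$ is bounded. In view of \eqref{eq-free}, if $j_0$ is large then the function
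\[
v(t)=\chi_1(u(t)-z_0)
\]
satisfies $\|v(t)\|_{L^\infty}\le\kappa$ for $0\le t\le t_{j_0}$.

Let $j\ge j_0$ and $t\in\Delta_j$. In \eqref{eq-AS}, the terms with $R\in\cR_l$ and $l<j$ vanish. Those with $R\in\cR_l$ and $l>j$ satisfy $t-s_R\ge t_j/2-t_l\ge t_l\ge C_1\tau_R$, so (d) applies to them. Consequently
\begin{equation}\label{eq-v}
v(t)=j^{-2}\sum_{R\in\cR_j}\theta_R(t)\chi_1K_R(t-s_R)+e_j(t),\qquad t\in\Delta_j,
\end{equation}
where $e_j\in C^0(\Delta_j;H^d)$ has norm $O(1)$. By (a), it follows that $v\in C^0(\Delta_j;B)$ and
\begin{equation}\label{eq-vB}
\|v(t)\|_B\lesssim j,\qquad t\in\Delta_j .
\end{equation}

At $t=t_j$ we have $\theta_R=1$ and $t-s_R=3\tau_R$ for all $R\in\cR_j$. Since $1-\chi_1=(1-\chi_1)(1-\chi)$, part (c) allows us to remove $\chi_1$ from \eqref{eq-v} at the cost of an error $O(1)$ in $H^d$. The $j^3$ waves have disjoint Fourier supports and unit norm in $\cF L^1$. Thus $\|v(t_j)\|_{\cF L^1}\ge j-O(1)$, and therefore
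\begin{equation}\label{eq-blow}
\|u(t_j)\|_{W^{1,\infty}}\to\infty\qquad\text{as }j\to\infty .
\end{equation}

\smallskip
\emph{The potential.} Set $V(t)=S(t)/G(z_0+v(t))$ for $t\in\Delta_j$, $j\ge j_0$, and $V(t)=0$ otherwise. On $\supp\chi$ we have $z_0+v=u$. Hence $VG(u)=S$, and $u$ satisfies \eqref{eq-duh}. Since $V=\chi_1V$, Propositions \ref{prop-was} and \ref{prop-inv}, together with \eqref{eq-S2} and \eqref{eq-vB}, give
\[
\|V(t)\|_{W^{p,1}}\lesssim\|V(t)\|_{\cF L^p}\lesssim\|S(t)\|_{\cF L^p}\big(1+\|\Theta(v(t))\|_{\cF L^1}\big)\lesssim j^{-1},\qquad t\in\Delta_j .
\]
On $\Delta_j$, the map $S$ is continuous in $\cF L^p$ and vanishes at the endpoints, while $\Theta(v)$ is continuous in $\cF L^1$. We conclude that $V\in C^0([0,1];W^{p,1})$, with norm $O(1/j_0)$.

\smallskip
\emph{Conclusion.} Suppose that $\tilde u$ solves \eqref{eq-pbm} on $[0,T]$ and is bounded in $W^{1,\infty}$, hence in $L^\infty$. As $|V|\lesssim|S|$, estimate \eqref{eq-S1} shows that $V\in L^1([0,1];L^2\cap L^\infty)$. So $u-\tilde u=A[V(G(u)-G(\tilde u))]$ is bounded in $L^2$, and
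\[
\|u(t)-\tilde u(t)\|_{L^2}\lesssim\int_0^t\|V(t')\|_{L^\infty}\|u(t')-\tilde u(t')\|_{L^2}\,dt' .
\]
Gronwall's inequality gives $\tilde u=u$ on $[0,T]$, which contradicts \eqref{eq-blow}.
\end{proof}

\begin{remark}
The problem just constructed has a unique bounded solution. What is lost, in arbitrarily short time, is the bound in $W^{1,\infty}$. We do not address whether the threshold can be lowered for real-valued potentials, or for $q>1$ in Theorem \ref{thm-pde}(ii).
\end{remark}

\section{Proof of Theorem \ref{thm-static}}
We start with the meaning of condition \eqref{eq-K}.

\begin{proposition}\label{prop-K}
Condition \eqref{eq-K} holds if and only if $m>d$ and $|\mu|^{-d/m}\in L^1(S^{d-1})$. In particular, it holds if $m>d$ and $\nabla\mu\ne0$ on $S^{d-1}$. It implies that
\begin{equation}\label{eq-res}
\sup_{\tau\in\bR}\ird\frac{T\,d\xi}{1+T|\tau-\mu(\xi)|}\lesssim T^{1-d/m},\qquad T>0 .
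\end{equation}
\end{proposition}

\begin{proof}
Use polar coordinates $\xi=r\omega$. If $\mu(\omega)=0$, the radial integral diverges. Otherwise the substitution $\sigma=Tr^m|\mu(\omega)|$ gives
\[
\int_0^\infty\frac{Tr^{d-1}\,dr}{1+T|\tau-r^m\mu(\omega)|}
=\frac{T^{1-d/m}}{m|\mu(\omega)|^{d/m}}\int_0^\infty\frac{\sigma^{d/m-1}\,d\sigma}{1+|T\tau-\sigma\operatorname{sgn}\mu(\omega)|}.
\]
The case $T=1$, $\tau=0$ proves the equivalence. If $m>d$, then $\sigma^{d/m-1}$ belongs to $L^1(0,1)$ and to $L^\gamma(1,\infty)$ for some $1<\gamma<\infty$. By H\"older's inequality the last integral is bounded uniformly in $T\tau$, and \eqref{eq-res} follows.

Finally, suppose that $\nabla\mu\ne0$ on $S^{d-1}$. At a zero of $\mu$ the radial derivative vanishes, so the tangential gradient does not. Thus $\mu|_{S^{d-1}}$ vanishes only to first order, and $|\mu|^{-\alpha}$ is integrable on the sphere for every $0<\alpha<1$.
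\end{proof}

The next estimate replaces Corollary \ref{cor-disp}. It exploits the oscillation of the Duhamel integral in time.

\begin{proposition}\label{prop-X}
Assume \eqref{eq-K} and let $V\in\cF L^\infty(\rd)$. Uniformly in $T>0$,
\[
\|U(\cdot)f\|_{X_T}\lesssim\|f\|_{\cF L^1},\qquad
\|A(Vv)\|_{X_T}\lesssim T^{1-d/m}\|V\|_{\cF L^\infty}\|v\|_{X_T}.
\]
\end{proposition}

\begin{proof}
Fix $\theta\in C_c^\infty(\bR)$ with $\theta=1$ on $[0,1]$. The norm of $\cF L^1(\bR)$ is invariant under dilations and modulations. Hence $\theta(t/T)U(t)f$ has norm $\|\theta\|_{\cF L^1}\|f\|_{\cF L^1}$ in $\cF L^1(\bR^{1+d})$, which proves the first bound.

For $\sigma\in\bR$ set $h_\sigma(t)=\theta(t)\int_0^te^{2\pi i\sigma t'}dt'$. For $|\sigma|\le1$ these functions form a bounded subset of $C_c^\infty(\bR)$. For $|\sigma|\ge1$ we write $h_\sigma(t)=\theta(t)(e^{2\pi i\sigma t}-1)/(2\pi i\sigma)$. In both cases
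\begin{equation}\label{eq-h}
\|h_\sigma\|_{\cF L^1(\bR)}\lesssim(1+|\sigma|)^{-1}.
\end{equation}

Let $\tilde v\in L^1(\bR^{1+d})$ be the space-time Fourier transform of an extension of $v$, and set
\[
b(\tau,\xi)=\ird\wh V(\xi-\eta)\tilde v(\tau,\eta)\,d\eta .
\]
Then $|b(\tau,\xi)|\le\|V\|_{\cF L^\infty}\|\tilde v(\tau,\cdot)\|_{L^1}$, and the spatial Fourier transform of $Vv(t)$ is $\int e^{2\pi it\tau}b(\tau,\xi)\,d\tau$. By Fubini's theorem, for $0\le t\le T$ the spatial Fourier transform of $A(Vv)(t)$ is
\[
2\pi iT\int_\bR b(\tau,\xi)\,e^{2\pi it\mu(\xi)}\,h_{T(\tau-\mu(\xi))}(t/T)\,d\tau .
\]
This formula defines an extension to all $t\in\bR$. Take its $\cF L^1$ norm in $t$ and integrate in $\xi$. By \eqref{eq-h} and \eqref{eq-res},
\[
\|A(Vv)\|_{X_T}\lesssim\int_\bR\ird\frac{T|b(\tau,\xi)|}{1+T|\tau-\mu(\xi)|}\,d\xi\,d\tau
\lesssim T^{1-d/m}\|V\|_{\cF L^\infty}\|\tilde v\|_{L^1}.
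\]
It remains to take the infimum over all extensions of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-static}]
(i) The space $X_T$ is the quotient of $\cF L^1(\bR^{1+d})$ by a closed ideal that is stable under conjugation. Hence \eqref{eq-G} holds in $X_T$, uniformly in $T$. Let $C_0$ be the constant in the first bound of Proposition \ref{prop-X}. On the ball of radius $2C_0M$ in $X_T$, the map $u\mapsto A[VG(u)]$ has Lipschitz constant
\[
O\big(T^{1-d/m}L(2C_0M)\|V\|_{\cF L^\infty}\big).
\]
Since $m>d$, this is at most $1/2$ for small $T$. Existence and Lipschitz dependence follow from the contraction principle, as in the proof of Theorem \ref{thm-pde}.

Consider two solutions in $X_T$ with the same datum. Restriction to a subinterval, followed by a time translation, does not increase their norms, and the equation is autonomous. The same Lipschitz estimate therefore applies on consecutive intervals of a fixed small length, and shows that the two solutions coincide.

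If $G(u)=u$, the existence time $T$ does not depend on $f$. Since the solution stays in $\cF L^1$, we can solve successively on the intervals $[lT/2,\,lT/2+T]$, $l=0,1,\dots$. The solutions agree on the overlaps, by uniqueness. A smooth partition of unity in time shows that the resulting function belongs to $X_{T'}$ for every $T'>0$, with norm $\lesssim_{T',V}\|f\|_{\cF L^1}$.

(ii) Let $u\in C^0([0,T];W^{1,\infty})$ be a solution, so that $VG(u(t))=G(u(t,0))\delta$. Since $G(f(0))\neq0$, we can fix $t\in(0,T]$ such that
\[
Z=\int_0^tG(u(t',0))\,dt'\ne0 .
\]
Set $u_1=(u(t)-f)/(2\pi i)$ and $u_2=\int_0^tu(t')\,dt'$. Let $\wh\varphi\in C_c^\infty(\rd\smo)$. We pair \eqref{eq-duh} with $\varphi$, differentiate in time and integrate over $[0,t]$, to obtain
\begin{equation}\label{eq-Z}
Z\,\overline{\varphi(0)}=\lan u_1,\varphi\ran-\lan u_2,\mu(D)\varphi\ran .
\end{equation}

If $u\in C^0([0,T];\cF L^1)$, then $\wh u_1,\wh u_2\in L^1$, and \eqref{eq-Z} says that $Z=\wh u_1-\mu\wh u_2$ almost everywhere. Hence $|Z|(1+|\mu|)^{-1}\le|\wh u_1|+|\wh u_2|$, and \eqref{eq-K} holds.

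In general, $u_1$ and $u_2$ are bounded and continuous. Take $\varphi(0)=1$ and apply \eqref{eq-Z} to $\varphi(R\,\cdot)$. This gives
\[
Z=O(R^{-d})-R^{m-d}\ird u_2(x/R)\,\overline{\mu(D)\varphi(x)}\,dx .
\]
As $R\to\infty$, the integral tends to $u_2(0)\int\overline{\mu(D)\varphi}=0$. If $m\le d$ we get $Z=0$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm-static} asserts uniqueness in $X_T$ only. Under $(H_0)$, uniqueness holds in all of $C^0([0,T];W^{1,\infty})$ in two cases. The first is $V\in W^{\infty,1}$ with $m>d+1$, by Theorem \ref{thm-pde}. The second is that of a finite measure $V$ with $m>d$. Indeed, $\|E(t)\|_{L^\infty}=Ct^{-d/m}$ is then locally integrable, so the weighted norm argument in the proof of Theorem \ref{thm-pde} applies in $L^\infty$.
\end{remark}

\begin{example}\label{ex}
We compare the ranges in some concrete cases.
\begin{itemize}
\item For the biharmonic symbol $\mu=|\xi|^4$ and potentials in $W^{\infty,1}$, the condition $m>2d$ allows only $d=1$. Theorem \ref{thm-pde} covers $d\le2$ for time-dependent potentials, and Theorem \ref{thm-static} covers $d\le3$ for static ones. Neither range can be enlarged.
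\item The Schr\"odinger equation on the line has $m=d+1$. It is wellposed for every static pseudomeasure, such as $\delta$ or $\mathrm{p.v.}\,1/x$. By contrast, existence in $W^{1,\infty}$ fails for some $V\in C^0([0,1];W^{\infty,1}(\bR))$.
\item The Zakharov--Kuznetsov symbol $\mu=\xi_1|\xi|^2$ has nonvanishing gradient, but its Hessian degenerates when $d\ge2$. For $d=2$ it satisfies \eqref{eq-K}. For $d=3$ it has $k=2$, so $(H_0)$ holds with equality.
\item For $d\ge2$, the surface measure of $S^{d-1}$ belongs to $W^{p,1}$ if $1/p'>(d+1)/(2d)$; see \cite[Example 5.2]{MNT}, where the linear equation is treated for $m>d+1$. Under $(H_0)$, Theorem \ref{thm-pde} applies to this potential for $m>(d+3)/2$, and also to the nonlinear equation.
\end{itemize}
\end{example}

\end{document}
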